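\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\WW}{\mathcal W}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\NN}{\mathcal N}
\newcommand{\bE}{\mathbb E}
\newcommand{\bJ}{\mathbb J}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\sub}{\subset}
\newcommand{\De}{\Delta}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\dashra}{\dashrightarrow}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Res}{\operatorname{Res}}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
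\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\title{The Weierstrass divisor becomes extremal after one blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Polishchuk's map contracting the Weierstrass divisor $W\sub M_{g,1}$ is defined away from two subvarieties of
codimension $2$. For every $g\ge 4$ we show that blowing up either one of them in $\ov M_{g,1}$ makes the
Weierstrass divisor rigid and extremal. For one of the two blow-ups we construct a birational contraction to a
projective variety which sends $W$ to a point, and we find all of its exceptional divisors.
\end{abstract}

\maketitle

\section*{Introduction}

Consider the divisor $\WW\sub\MM_{g,1}$ of pointed curves $(C,p)$ with $h^0(gp)\ge 2$. It contains two loci of
codimension $2$ in $\MM_{g,1}$, studied by Diaz \cite{Diaz2} and Cukierman \cite{Cuk}:
$$\EE^+=\{h^1((g+1)p)\neq 0\},\qquad \EE^-=\{h^0((g-1)p)\ge 2\}.$$
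On their complement $U$, Polishchuk \cite{P} constructed a morphism to a weighted projective stack which embeds
$\MM_{g,1}\setminus\WW$ and takes $\WW\cap U$ to a point. He suggested that the resulting rational map from
$\ov M_{g,1}$ could be a birational contraction, and proved this for $g=2$. That property would make $\ov W$ an extremal
divisor. Extremality of $\ov W$ was proved in small genus in \cite{Rulla}, \cite{Jensen1}, \cite{Jensen2} and
\cite{Chen}, and the question for large genus is raised in \cite{Farkas}.

In this paper we prove both the existence of a birational contraction and the extremality in all genera $g\ge4$,
at the cost of one blow-up. The target of our contraction is different from Polishchuk's. On a general $(C,p)$ there is
a function $f$ with polar divisor $(g+1)p$, unique up to $f\mapsto af+c$. Its $3g$ finite critical values define a point of
$\P(2,3,\ldots,3g)$. Let $X$ be the normalization of this weighted projective space in the function field of $M_{g,1}$.
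At a general point of a divisor in $X$ at most two critical values come together, which allows us to list all the
divisors of $X$.

Let $F^\pm$ be the exceptional divisor of the blow-up of $\MM_{g,1}$ at the generic point of $\EE^\pm$.
By a {\it model} of a projective variety we mean a normal $\Q$-factorial projective variety with a birational morphism to it.
For example, any resolution of the blow-up of $\ov M_{g,1}$ along the closure of $\EE^+$ is a model on which $F^+$ appears
as a divisor.

\begin{thmA}
Let $g\ge 4$ and let $Y$ be a model of $\ov M_{g,1}$ on which $F^+$ appears. Then $Y\dashra X$ is a birational contraction.
Its exceptional divisors are the strict transforms of $\ov W,\De_1,\ldots,\De_{g-1}$, together with the exceptional divisors of
$Y\to\ov M_{g,1}$ other than $F^+$. The map to $X$ is regular on the coarse space of $U$, is an open embedding on
$M_{g,1}\setminus W$, and sends $\WW\cap U$ to a point.
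\end{thmA}

For extremality either of the two loci can be used.

\begin{thmB}
Let $g\ge 4$ and let $Y$ be a model of $\ov M_{g,1}$ on which at least one of $F^+$, $F^-$ appears. Then the strict transform of
$\ov W$ is rigid and spans an extremal ray of the pseudoeffective cone of $Y$.
\end{thmB}

On $\ov M_{g,1}$ itself we obtain the following characterization: $\ov W$ is the only effective $\Q$-divisor in its
class with multiplicity $\ge 1$ along $\EE^+$, and the only one with multiplicity $\ge 1$ along $\EE^-$
(Corollary \ref{mult-cor}). The construction of $X$ also contracts each member of Arbarello's flag \cite{Arb}, viewed as
a space of functions, to a point inside the next one (Theorem \ref{flag-thm}).

These results fall short of deciding whether $\ov W$ is extremal on $\ov M_{g,1}$ with no blow-up.
Any divisor becomes contractible after enough blowing up, so their content is that one ordinary blow-up of a fixed natural
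locus suffices in every genus. The small effective slope of $\ov M_g$ in large genus, found by Bakker and
Grushevsky \cite{BG}, is a reason not to extrapolate from small genus on the unmodified space.

The tools have well-known sources. The map given by critical values is the Lyashko--Looijenga map \cite{L1}. It was applied to
$\MM_{g,n}$ in \cite{L2}, and to spaces of principal parts over $\ov\MM_{g,n}$ in \cite{ELSV}. Families with one moving
branch point were used to test effective divisors in \cite{HMo}. For $F^-$ we use Teichm\"uller curves, following Chen's
argument in small genus \cite{Chen} and the argument of Gheorghita and Tarasca for the incidence divisor \cite{GT}.

\medskip

\noindent
{\it Conventions}. We work over $\C$ and assume $g\ge 4$. Calligraphic letters denote stacks, and the corresponding roman
letters denote their coarse spaces. Projective bundles parametrize lines. We identify prime divisors on birational normal
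varieties when they define the same valuation. Thus a birational map $Y\dashra X$ is a contraction if every prime divisor
of $X$ appears on $Y$. An effective divisor $D$ is rigid if $h^0(mD)=1$ for all $m>0$.

\section{The branch map and the divisor $F^+$}

\subsection{Spaces of functions and of differentials}

Over $\ov\MM_{g,1}$ let $\bE$ be the Hodge bundle and let $\bJ_m$ be the bundle with fibers $H^0(\OO(mp)/\OO)$.
The residue pairing gives a map $r_m:\bJ_m\to\bE^\vee$. On a fiber, the kernel of $r_m$ is $H^0(\OO(mp))/\C$, and the
kernel of $r_m^\vee$ is $H^0(\om_C(-mp))$. Over $\MM_{g,1}$ let
$$\HH_m\sub\P(\bJ_m),\qquad \cS_m\sub\P(\bE)$$
be the zero schemes of the restrictions of $r_m$ and $r_m^\vee$ to the tautological subbundles.
A point of $\HH_m$ is a triple $(C,p,f)$, where $f\in H^0(\OO(mp))$ is nonconstant and is taken up to $f\mapsto af+c$.
A point of $\cS_m$ is a triple $(C,p,\om)$, where $\om\neq0$ is taken up to a scalar and $\ord_p\om\ge m$.
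The images of the $\HH_m$ in $\MM_{g,1}$ form Arbarello's flag. We write $\ov\HH_m$ and $\ov\cS_m$ for the closures in the
projective bundles over $\ov\MM_{g,1}$.

The following lemma is standard (cf.\ \cite{Diaz1}).

\begin{lem}\label{smooth-lem}
(i) In any genus $g\ge2$, the stacks $\HH_m$ and $\cS_m$, when nonempty, are smooth of pure dimensions $2g+m-3$ and $4g-3-m$.

\noindent
(ii) The stack $\HH_m$ is irreducible for $m\ge2$, and $\cS_m$ is irreducible for $2\le m\le 2g-3$.
\end{lem}

\begin{proof}
(i) Represent $\xi\in H^1(T_C(-p))$ by a vector field $v$ on the punctured formal disc at $p$, and deform $(C,p)$ by
regluing the disc. On $f\in\ker r_m$ and $\om\in\ker r_m^\vee$ the derivative of the residue pairing is
$$\pm\Res_p\bigl(v(f)\om\bigr)=\pm\langle\xi,\om\, df\rangle,\qquad \om\,df\in H^0(\om_C^2(p)).$$
The product $\om\,df$ vanishes only if one of the factors does. Hence both defining sections are transversal to the
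zero section.

(ii) By Riemann's existence theorem, the functions with fewer than $2g+m-1$ distinct finite critical values form a locus of
dimension $<2g+m-3$ in $\HH_m$. The remaining ones form the Hurwitz space of degree $m$ covers with one total ramification
point and simple branching elsewhere, which is irreducible \cite{Arb}. Similarly, the dimension formula for strata of
differentials shows that the stratum with zeros of orders $(m,1^{2g-2-m})$ is dense in $\cS_m$. This stratum is
connected by \cite{KZ}.
\end{proof}

In particular, $\HH_{m-1}\sub\HH_m$ and $\cS_{m+1}\sub\cS_m$ are smooth divisors.
The loci $\WW$, $\EE^+$ and $\EE^-$ are the images of $\cS_g$, $\cS_{g+1}$ and $\HH_{g-1}$, so they are irreducible.
Their general points have the gap sequences
\begin{equation}\label{gap-eq}
(1,\ldots,g-1,g+1),\quad (1,\ldots,g-1,g+2),\quad (1,\ldots,g-2,g,g+1).
\end{equation}
Indeed, these are the smallest sequences allowed by the definitions, and they occur by \cite{EH}.
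It follows that $\dim\EE^\pm=3g-4$. Pointed curves with nontrivial automorphisms form a locus of dimension $2g-1<3g-4$,
so stacks and coarse spaces agree at the generic points of all three loci.

\begin{lem}\label{blowup-lem}
The projection $\HH_{g+1}\to\MM_{g,1}$ is an isomorphism away from $\EE^+$, and its only exceptional divisor is $F^+$.
The same holds for $\cS_{g-1}\to\MM_{g,1}$, with $\EE^-$ and $F^-$.
\end{lem}

\begin{proof}
Away from $\EE^+$ the map $r_{g+1}$ is surjective and its kernel is a line bundle. This gives the isomorphism.
At a general point of $\EE^+$ the cokernel has dimension $1$. After splitting off an isomorphism, $r_{g+1}$ becomes a map
$(u,v):\OO^2\to\OO$ near this point. The scheme $u=v=0$ is isomorphic to $\cS_{g+1}$ there, so it is smooth of codimension $2$.
Thus $\HH_{g+1}$, which is given by $xu+yv=0$ with $(x:y)\in\P^1$, is locally its blow-up.

Let $Z_k$ be the locus where $h^1((g+1)p)=k$. Over $Z_k$ the fibers of $\HH_{g+1}$ are $\P^k$, and those of $\cS_{g+1}$ are
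$\P^{k-1}$. Over $Z_1$ we get the single divisor $F^+$. For $k\ge 2$ the preimage of $Z_k$ is not dense in the
irreducible stack $\cS_{g+1}$, so $\dim Z_k+k-1\le 3g-5$. Hence its preimage in $\HH_{g+1}$ has dimension $\le 3g-4$ and
contains no divisor.

The second assertion is proved in the same way, with $r_{g-1}^\vee$, $\cS_{g-1}$, $\HH_{g-1}$ in place of
$r_{g+1}$, $\HH_{g+1}$, $\cS_{g+1}$, and with $k=h^0((g-1)p)-1$.
\end{proof}

\subsection{Dimension estimates for nodal curves}

Let $\NN\sub\ov\MM_{g,1}$ be the locus of irreducible curves with exactly one node. It is open and dense in $\De_0$.

\begin{lem}\label{nodal-lem}
(i) Let $m,s\ge1$. The locus of $(C,p,\om)\in\P(\bE)$ such that $C$ has $s$ nodes, $\om$ has nonzero residue at each of them, and
$\ord_p\om\ge m$, has dimension $\le 4g-3-m-s$.

\noindent
(ii) For $k\ge1$, the locus in $\NN$ where $h^1((g+1)p)=k$ has dimension $\le 3g-4-k$.

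\noindent
(iii) For $k\ge2$, the locus in $\NN$ where $h^1((g-1)p)=k$ has dimension $\le 3g-3-k$.
\end{lem}

\begin{proof}
(i) Fix the dual graph and the orders of the zeros on each component. The number $n$ of distinct zeros is at most
$2g-1-m$. Suppose the normalized component $C_v$ has genus $g_v$ and carries $n_v$ zeros and $e_v$ poles.
Then $e_v\ge1$. Also $n_v\ge1$, since either $p\in C_v$ or $\om_C$ has positive degree on $C_v$.
The corresponding stratum of meromorphic differentials has $2g_v+n_v+e_v-2$ period coordinates, in which the residues are
linear functions, subject only to the residue theorem (see \cite{Boissy}). The sum of these dimensions is $2g-2+n$.
As the dual graph is connected, matching the residues imposes $s-1$ independent conditions. After dividing by scalars we get
dimension $2g+n-2-s\le 4g-3-m-s$.

(ii) On such a curve there is a nonzero $\om\in H^0(\om_C)$ with $\ord_p\om\ge g+k$. If its residue is nonzero we apply (i).
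Otherwise $\om$ is regular on the normalization, which has genus $g-1$. Lemma \ref{smooth-lem}(i), with two more
parameters for the node, gives the bound $4(g-1)-3-(g+k)+2=3g-5-k$.

(iii) By Riemann--Roch, $h^0((g-1)p)=k$, so there is a nonconstant function $f\in H^0(\OO((g+1-k)p))$. The normalization of $C$,
together with $p$ and $f$, depends on at most $2(g-1)+(g+1-k)-3$ parameters. The two preimages of the node lie in one fiber of $f$,
which adds one parameter.
\end{proof}

\subsection{The branch map}

Fix $d\ge3$ and set $b=2g+d-1$. Unordered $b$-tuples of complex numbers, not all equal, modulo affine transformations of $\C$,
are parametrized by
$$\Pi=\P^{b-2}/\mathfrak S_b\simeq\P(2,3,\ldots,b).$$
If $(C,p,f)\in\HH_d\setminus\HH_{d-1}$, then $df$ has $b$ zeros on $C\setminus\{p\}$, counted with multiplicity.
The values of $f$ at these zeros are not all equal, since a connected cover of $\P^1$ with two branch points is rational.
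This defines a morphism
$$\beta:H_d\setminus H_{d-1}\to\Pi.$$
It is quasi-finite by Riemann's existence theorem, and both sides have dimension $b-2$.
Let $X_d$ be the normalization of $\Pi$ in the function field of $H_d$. This is a normal projective variety, and $X_{g+1}=X$.
By Zariski's main theorem, $\beta$ lifts to an open embedding of $H_d\setminus H_{d-1}$ in $X_d$.

\begin{lem}\label{point-lem}
This embedding extends to a morphism $H_d\setminus H_{d-2}\to X_d$ which sends $H_{d-1}\setminus H_{d-2}$ to a point.
\end{lem}

\begin{proof}
Near a point $(C_0,p,f_0)$ of $\HH_{d-1}\setminus\HH_{d-2}$, choose a holomorphic family of functions $f$ and a relative
parameter $z$ at $p$. Write
$$f=tz^{-d}+uz^{1-d}+\ldots,$$
where $t$ is an equation of $\HH_{d-1}$ and $u$ is invertible. As we approach our point with $t\ne0$, exactly $b-1$ of the critical
points tend to those of $f_0$, so their values stay bounded. The last one has $z\sim-dt/((d-1)u)$. Its value is
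asymptotic to $uz^{1-d}/d$ and tends to infinity. Hence $\beta$ extends continuously, with the value
$[0,\ldots,0,1]$ on $H_{d-1}\setminus H_{d-2}$. Since $H_d$ is normal, the extension is regular and lifts to $X_d$.
The irreducible variety $H_{d-1}\setminus H_{d-2}$ goes to a finite fiber of $X_d\to\Pi$, hence to a point.
\end{proof}

The next result is the main step in the proof of Theorem A.

\begin{prop}\label{center-prop}
Every prime divisor of $X_d$ has a divisor as its center on $\ov H_d$. A general point of this center is a triple $(C_0,p,f_0)$
in which $C_0$ is irreducible with at most one node, and $f_0$ has a pole of order exactly $d$.
\end{prop}

\begin{proof}
Start with the local ring of the divisor. After a finite extension we get a discrete valuation ring $R$ such that the generic
triple $(C,p,f)$ and its critical values $c_1,\ldots,c_b$ are defined over the fraction field.
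Normalize $f$ so that $\sum c_i=0$, all $c_i$ lie in $R$, and one of them is a unit. The reductions $\ov c_i$ represent the
generic point of a divisor in $\Pi$, since $X_d\to\Pi$ is finite. So at most one pair of them coincides.

Consider the stable model of $(\P^1;c_1,\ldots,c_b,\infty)$ over $R$. Its special fiber is a line $L$, possibly with one
rational tail carrying two of the $c_i$. By the properness of the space of admissible covers (\cite{HM}, \cite{ACV}),
after a further extension of $R$ the map $f$ extends to an admissible cover of this model. The preimage $C'$ of $L$ is
smooth. It is connected, because it is totally ramified over $\infty$.

Let $T$ be a component over the tail. Suppose it has degree $e$, has $n$ points over the node, and contains $j\le2$ of the simple
ramification points. The Riemann--Hurwitz formula gives
$$e+n=2+j-2g(T).$$
Since $1\le n\le e$, and $e=1$ forces $j=0$, the curve $T$ is rational. Moreover $n=1$ unless $e=n=j=2$, and the latter case
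occurs for at most one $T$. Therefore the special fiber $C_0$ of the stable model of $(C,p)$ is either $C'$, or $C'$ with
two points of a fiber of $C'\to L$ identified.

On the admissible cover $f$ is regular away from the section $p$, so it descends to the stable model. Its restriction
$f_0$ to $C_0$ is induced by $C'\to L$ and has a pole of order $d$. Thus $(C_0,p,f_0)$ is the generic point of our center on $\ov H_d$.
The $\ov c_i$ are the critical values of $f_0$ on $C'$, together with the value at the node, if there is one, counted twice.
So this triple determines the generic point of a divisor in $\Pi$. Hence the center has dimension at least
$b-3=\dim\ov H_d-1$, and it is a divisor.
\end{proof}

We recall why a contraction gives extremality.

\begin{lem}\label{face-lem}
Let $Y\dashra X'$ be a birational contraction of normal projective varieties, with $Y$ $\Q$-factorial.
Then every effective combination of its exceptional divisors is rigid, and these divisors span a simplicial face of the
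pseudoeffective cone of $Y$.
\end{lem}

\begin{proof}
Let $F$ be such a combination, and let $\pi:Z\to Y$ be a resolution dominating $X'$. The divisor $G=\pi^*F$ is effective and
exceptional over $X'$. So it equals the negative part $N_\sigma(G)$ of its divisorial Zariski decomposition
\cite[III.5.14]{Nak}. If $D\equiv F$ is effective, then $\pi^*D\ge G$, and so $D=F$. This proves rigidity and the linear
independence of the exceptional classes.

Suppose $F\equiv P_1+P_2$ with $P_i$ pseudoeffective, and set $N_i=N_\sigma(\pi^*P_i)$.
Subadditivity of $N_\sigma$ gives $G\le N_1+N_2$. The classes $\pi^*P_i-N_i$ are pseudoeffective, and their sum is
$G-N_1-N_2\le0$. Hence $\pi^*P_i\equiv N_i\le G$, so $P_i$ lies in the cone spanned by the exceptional divisors.
\end{proof}

\begin{thm}\label{flag-thm}
For $d\ge3$ and any model $Y$ of $\ov H_d$, the map $Y\dashra X_d$ is a birational contraction which sends the strict transform of
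$\ov H_{d-1}$ to a point. In particular, this divisor is rigid and extremal.
\end{thm}

\begin{proof}
By Proposition \ref{center-prop} every prime divisor of $X_d$ appears on the normalization of $\ov H_d$, and hence on $Y$.
Now apply Lemmas \ref{point-lem} and \ref{face-lem}.
\end{proof}

\subsection{Proof of Theorem A}

Take $d=g+1$. Lemma \ref{blowup-lem} identifies $U$ with an open substack of $\HH_{g+1}\setminus\HH_{g-1}$, in which $\WW\cap U$ is
the intersection with $\HH_g$. So the last sentence of the theorem follows from Lemma \ref{point-lem}.
It remains to prove the following claim.

\medskip

\noindent
$(*)$ {\it The prime divisors of $X$ are exactly $F^+$ and the prime divisors of $\ov M_{g,1}$ other than
$\ov W,\De_1,\ldots,\De_{g-1}$.}

\medskip

Take a prime divisor of $X$. Let $Z\sub\ov H_{g+1}$ be its center, which has dimension $3g-3$, and let $(C_0,p,f_0)$ be a general point of $Z$,
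as in Proposition \ref{center-prop}. Put $k=h^1(C_0,\OO((g+1)p))$. For given $(C_0,p)$ the function $f_0$ varies in $\P^k$.

If $k=0$, then the image of $Z$ in $\ov M_{g,1}$ is a divisor. It is not $\De_i$ with $i\ge1$, because $C_0$ is irreducible.
It is not $\ov W$, because $H^0(\OO((g+1)p))$ is spanned by $1$ and $f_0$, whence $h^0(gp)=1$.
If $k\ge1$ and $C_0$ is smooth, then $Z=F^+$ by Lemma \ref{blowup-lem}.
If $k\ge1$ and $C_0$ is nodal, then $\dim Z\le 3g-4$ by Lemma \ref{nodal-lem}(ii), which is impossible.

Conversely, $X$ contains $H_{g+1}\setminus H_g$ as an open subset. By \eqref{gap-eq} this subset contains the generic point of $F^+$.
It also contains $M_{g,1}\setminus W$. So only $\De_0$ remains to be considered.

At a general point $(C_0,p)$ of $\De_0$ we have $h^0(gp)=1$, since the canonical series of $C_0$ has finitely many ramification
points. Near this point $f$ therefore extends to the universal curve, with a pole of order exactly $g+1$.
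View $df$ as a section of the relative dualizing sheaf twisted by $(g+2)p$. Its zero divisor is finite and flat over the
base, and is disjoint from $p$. The values of $f_0$ on this divisor are the critical values on the normalization of $C_0$ and the
value at the node. They are not all equal, as $g-1>0$, so $\beta$ is regular at $(C_0,p)$. By Riemann's existence theorem
these values determine $(C_0,p)$ up to finitely many choices. Hence $\De_0$ is not contracted, and $(*)$ is proved.
\qed

\section{Teichm\"uller curves and the divisor $F^-$}

\subsection{A partial compactification of $\cS_{g-1}$}

Consider the open substack of $\ov\cS_{g-1}$ on which $\om$ has nonzero residue at every node, and let $\QQ$ be its normalization.
It contains $\cS_{g-1}$ as an open substack and maps birationally to $\ov\MM_{g,1}$.

\begin{lem}\label{Q-lem}
Every prime divisor of $\QQ$ other than $F^-$ dominates a divisor in $\ov\MM_{g,1}$.
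\end{lem}

\begin{proof}
For divisors meeting $\cS_{g-1}$ this is Lemma \ref{blowup-lem}. By Lemma \ref{nodal-lem}(i), the locus in $\QQ$ with $s$ nodes has
codimension at least $s$. So a general point of any other divisor has exactly one node. This node is nonseparating, as its residue is
nonzero. Over the locus in $\NN$ where $h^1((g-1)p)=k$, the fibers of $\QQ$ have dimension $\le k-1$.
For $k\ge2$ the preimage of this locus has dimension $\le 3g-4$, by Lemma \ref{nodal-lem}(iii).
Hence $k=1$ at a general point of our divisor, which therefore dominates $\De_0$.
\end{proof}

Let $\eta$ be the tautological subbundle on $\P(\bE)$ and let $\psi$ be the cotangent line at $p$. The coefficient of $z^{g-1}dz$ in
the expansion of $\om$ at $p$ is a section
$$\tau\in H^0(\QQ,\psi^g\otimes\eta^{-1}).$$
On $\cS_{g-1}$ its zero scheme is the smooth divisor $\cS_g$, which is the strict transform of $\WW$.

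\subsection{A bound on the order of poles}

We use two standard facts about Teichm\"uller curves (see \cite[Sec.\ 3]{CM}). First, the $\mathrm{GL}_2^+(\mathbb R)$-orbits of
square-tiled surfaces give a Zariski dense collection of noncomplete algebraic curves in any projectivized stratum of holomorphic
differentials. Second, at a cusp of such a curve the limit differential has nonzero residue at every node, and its zeros remain
distinct smooth points.

Let $\kappa=12\lambda-\delta+\psi$ be the usual ample class on $\ov M_{g,1}$ (see \cite{Cor}), and set
$$c=(g+1)(5g-4)/2.$$

\begin{prop}\label{pole-prop}
Let $j\ge0$ be sufficiently divisible, and let $s\neq 0$ be a rational section of the line bundle $j\kappa$.
Assume that $s$ is regular along $F^-$ and along all prime divisors of $\ov M_{g,1}$ other than $\ov W$.
Then $s$ has a pole of order at most $cj$ along $\ov W$.
\end{prop}

\begin{proof}
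Suppose the pole has order $k>0$. By Lemma \ref{Q-lem} and the normality of $\QQ$, the section $s\tau^k$ is regular on $\QQ$.
It does not vanish identically on $\cS_g$. The stratum $(g,1^{g-2})$ is dense in $\cS_g$, so it contains a Teichm\"uller curve on which
$s\tau^k$ is not identically zero. By the description of the cusps, a finite cover of the completion of this curve is a smooth
projective curve $T$ mapping to $\QQ$. Taking degrees on $T$, we get
\begin{equation}\label{deg-eq}
j\deg\kappa+k(g\deg\psi-\deg\eta)\ge0.
\end{equation}

Let $\pi:\mathcal C\to T$ be the family of curves. We may assume that the zeros of $\om$ are disjoint sections
$P_0=p,P_1,\ldots,P_{g-2}$ lying in the smooth locus, with multiplicities $m_0=g$ and $m_i=1$ for $i>0$. Then
$$\om_\pi\simeq\pi^*\eta\otimes\OO\Bigl(\sum m_iP_i\Bigr).$$
Intersecting with $P_i$ and using $P_i^2=-\om_\pi\cdot P_i$ gives $(m_i+1)\,\om_\pi\cdot P_i=\deg\eta$.
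In particular, $\deg\eta=(g+1)\deg\psi$. Intersecting with $\om_\pi$ gives
$$\deg\kappa=\om_\pi^2+\deg\psi=\Bigl(2g-2+\frac{g}{g+1}+\frac{g-2}{2}\Bigr)\deg\eta+\deg\psi=c\deg\psi.$$
The family has both smooth and singular fibers, so $\deg\kappa>0$ and hence $\deg\psi>0$.
Now \eqref{deg-eq} reads $(cj-k)\deg\psi\ge0$, so $k\le cj$.
\end{proof}

\subsection{Proof of Theorem B}

If $F^+$ appears on $Y$, apply Theorem A and Lemma \ref{face-lem}.

Suppose that $F^-$ appears on $Y$. Let $\wt W$ be the strict transform of $\ov W$, and let $A$ be the pullback of $\kappa$, which is big.
The variety $\ov M_{g,1}$ has quotient singularities and $b_1=0$. Hence $H^1(Y,\OO)=0$, and numerical and
$\Q$-linear equivalence agree on $Y$.

Let $\eps\ge0$ be rational, and let $D\equiv\wt W+\eps A$ be an effective $\Q$-divisor. For sufficiently divisible $N$, the divisor
$N(D-\wt W)$ is the divisor of a rational section of $N\eps A$. Proposition \ref{pole-prop} applies to this section and gives
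\begin{equation}\label{mult-eq}
\mult_{\wt W}D\ge 1-c\eps.
\end{equation}
For $\eps=0$ this forces $D=\wt W$, so $\wt W$ is rigid.

Now let $\wt W\equiv P_1+P_2$ with $P_i$ pseudoeffective. For $\eps>0$ the classes $P_i+\eps A/2$ are big.
So there are effective $\Q$-divisors $D_1$, $D_2$ with $D_1+D_2\equiv\wt W+\eps A$ whose classes tend to $P_1$, $P_2$ as $\eps\to0$.
Write $D_i=a_i\wt W+R_i$, where $R_i$ is effective and does not contain $\wt W$. Then
$$(a_1+a_2-1+c\eps)\wt W+R_1+R_2\equiv\eps(A+c\wt W).$$
By \eqref{mult-eq} all three terms on the left are effective. The pseudoeffective cone contains no line, so the classes of the $R_i$
tend to zero. Hence each $P_i$ is a multiple of $\wt W$.
\qed

\medskip

By \eqref{gap-eq} we have $h^1(gp)=1$ at the general points of $\EE^\pm$. There $\WW$ is isomorphic to the smooth stack $\cS_g$,
so it has multiplicity $1$ along both loci.

\begin{cor}\label{mult-cor}
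Let $D\equiv\ov W$ be an effective $\Q$-divisor on $\ov M_{g,1}$. If $D$ has multiplicity at least $1$ along $\EE^+$ or along $\EE^-$,
then $D=\ov W$.
\end{cor}

\begin{proof}
Write $N(D-\ov W)=\operatorname{div}(h)$ for a rational function $h$ and some $N>0$. Then $h$ is regular along all prime divisors of
$\ov M_{g,1}$ other than $\ov W$. By the assumption it is also regular along $F^+$ or along $F^-$.
In the first case $h$ is regular on the projective variety $X$, by $(*)$. In the second case it is regular on $\ov M_{g,1}$,
by Proposition \ref{pole-prop} with $j=0$. In both cases $h$ is constant.
\end{proof}

\end{document}
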